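\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\B}{\mathbb{B}}

\title{The stability threshold for a multi-dimensional free boundary problem
modeling two-phase tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a free boundary problem in $\mathbb{R}^n$ for a tumor made of
proliferating and quiescent cells. Its radial stationary solution is known to be
linearly stable modulo translations if the surface tension coefficient $\gamma$
is large and the rate constants obey some technical inequalities. We remove
these inequalities and find the exact threshold. For a class of rates which
contains the usual linear ones with all admissible coefficients, the solution is
asymptotically stable modulo translations for $\gamma>\gamma_2$ and unstable for
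$\gamma<\gamma_2$, both in the linearized and in the nonlinear problem. Here
$\gamma_2$ is the value at which the spherical harmonics of degree two are
neutral. The proof combines a comparison between different modes with a weighted
energy inequality which rules out oscillatory instability.
\end{abstract}

\section{Introduction}

The growth of solid tumors has been described by free boundary problems ever
since the work of Greenspan \cite{Green}; see \cite{Fried} for a survey. A basic
question about such a model is whether its spherical dormant state survives
perturbations which are not spherical. For tumors with one species of cells the
answer is often a threshold for the surface tension, which can be read off from
the spectrum of a parabolic operator on the boundary, cf.\ \cite{CuiEsc}. If
there are several species, their densities obey hyperbolic equations. Each
spherical harmonic mode is then an infinite-dimensional non-self-adjoint system,
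and the threshold is much harder to locate.

In this paper we locate it for the two-species model of Pettet et al.\
\cite{PPM}, in the multi-dimensional form ($n\geq2$) considered by Cui
\cite{Cui14}:
\begin{gather}
\Delta c=F(c)\ \ \mbox{in }\Omega(t),\qquad c=1\ \ \mbox{on }\partial\Omega(t),
\tag{1.1}\\
p_t+\vec v\cdot\nabla p=f(c,p)\ \ \mbox{in }\Omega(t),\tag{1.2}\\
\vec v=-\nabla\varpi,\qquad\nabla\cdot\vec v=g(c,p)\ \ \mbox{in }\Omega(t),
\tag{1.3}\\
\varpi=\gamma\kappa,\qquad V_n=\vec v\cdot\vec n\ \ \mbox{on }\partial\Omega(t).
\tag{1.4}
\end{gather}
Here $c$ is the nutrient concentration, $p$ and $1-p$ are the densities of
proliferating and quiescent cells, $\vec v$ is the cell velocity and $\varpi$ is
the pressure. The boundary has outward normal $\vec n$, normal velocity $V_n$ and
mean curvature $\kappa$ (equal to $1$ for the unit sphere), and $\gamma>0$ is the
surface tension coefficient. With $K_M=K_B+K_D$,
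\begin{equation}
f=[K_P(c)+K_M(c)p](1-p)-K_Q(c)p,\qquad g=K_B(c)p-K_D(c)(1-p).\tag{1.5}
\end{equation}
The functions $F$, $K_B$, $K_D$ are the rates of consumption, birth and death,
and $K_P$, $K_Q$ are the rates of transfer into the proliferating and the
quiescent state. We always make the standard assumptions
\begin{equation}
\begin{gathered}
F,K_B,K_D,K_P,K_Q\in C^\infty[0,1],\qquad F',K_B',K_P',K_M'>0,\qquad
K_D',K_Q'<0,\\
F(0)=K_B(0)=K_P(0)=K_D(1)=K_Q(1)=0.
\end{gathered}\tag{1.6}
\end{equation}
The typical rates, with positive constants satisfying $k_B>k_D$, are
\begin{equation}
F=k_Fc,\quad K_B=k_Bc,\quad K_D=k_D(1-c),\quad K_P=k_Pc,\quad K_Q=k_Q(1-c).
\tag{1.7}
\end{equation}

Local well-posedness for smooth data is due to Chen and Friedman \cite{ChenFri}.
There is a unique radial stationary solution \cite{CuiFri,CCF}, and it is
asymptotically stable under radial perturbations \cite{CCF,Cui08}. For non-radial
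perturbations, Cui \cite{Cui14} took $K_B,K_D,K_P,K_Q$ as in (1.7) with
\begin{equation}
k_B>k_D\geq2k_Q,\qquad k_B>k_P,\qquad k_Bk_Q\leq k_Dk_P,\tag{1.8}
\end{equation}
and proved linear asymptotic stability modulo translations for all sufficiently
large $\gamma$. He conjectured that only $k_B>k_D$ is needed, and asked about
nonlinear stability. Cui and Zheng \cite{CuiZheng} showed that the linearized
system has a stationary solution of degree $k\geq2$ exactly when $\gamma$ equals
a certain number $\gamma_k$, and that $\gamma_k$ decreases for large $k$. These
results do not tell which $\gamma_k$ is the largest. Nor do they tell whether,
as $\gamma$ decreases, stability is lost at that value or earlier, through a pair
of imaginary eigenvalues. Oscillatory loss of stability does occur in a related
one-species model \cite{FriHu}. Our main result answers these questions.
\medskip

{\bf Theorem 1.1}\ \ {\em Assume $(1.6)$ and that
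\begin{equation}
\frac{F(c)}{c}\quad\mbox{and}\quad\frac{c\,|K_Q'(c)|}{K_B(c)}\quad
\mbox{are non-increasing on }(0,1].\tag{1.9}
\end{equation}
Then the radial stationary solution has the following properties.

$(1)$ For $\gamma>\gamma_2$ it is asymptotically stable modulo translations,
both for the linearized system and for $(1.1)$--$(1.4)$.

$(2)$ For $0<\gamma<\gamma_2$ it is unstable modulo translations, both for the
linearized system and for $(1.1)$--$(1.4)$. For $\gamma=\gamma_2$ it is not
linearly asymptotically stable modulo translations.}
\medskip

The function spaces and decay estimates are given in Theorems 6.1 and 7.2.
Condition (1.9) holds for (1.7) with arbitrary coefficients. It puts no further
restriction on $K_P$ and $K_D$. It also holds for every concave $F$ combined with
the Michaelis--Menten rates $K_B=k_Bc/(c+\epsilon)$,
$K_Q=k_Q(1-c)/(c+\epsilon)$. Without it we prove the following result, which
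contains the conjecture of \cite{Cui14}.
\medskip

{\bf Theorem 1.2}\ \ {\em Assume only $(1.6)$. Then
$\gamma_2>\gamma_3>\gamma_4>\cdots>0$. Assertion $(2)$ of Theorem 1.1 remains
true, and assertion $(1)$ holds for $\gamma>\gamma^*$, where $\gamma^*$ is the
explicit constant $(5.4)$.}
\medskip

We have not been able to remove (1.9) from Theorem 1.1. It is used only in Lemma
3.3, and without it stability for $\gamma_2<\gamma\leq\gamma^*$ is left open. We
also do not decide nonlinear stability at $\gamma=\gamma_2$.

The proofs in \cite{CuiFri,CCF} are written for $n=3$; their extension to all
$n\geq2$ is noted in \cite{Cui14,CuiZheng}. We use only the properties
(2.1)--(2.2) below, and our theorems apply to every radial stationary solution
which has them. The reduction of each mode to a positive Volterra operator with a
rank-one feedback is taken from \cite{Cui14} and goes back to \cite{CCF}. Our
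energy inequality starts from the quadratic relative entropy identity of Michel,
Mischler and Perthame \cite{MMP}. The main new point is that, for a suitable
choice of weights, the surface tension drops out of this inequality and the
remaining terms can be compared pointwise.

The paper is organized as follows. Section 2 reduces the linearized problem to
mono-mode systems, and Section 3 contains preliminary lemmas. In Section 4 we
solve an adjoint equation and compare the numbers $\gamma_k$. Section 5 excludes
unstable eigenvalues. Sections 6 and 7 treat the full linearized system and the
nonlinear problem, respectively.

\section{Linearization and reduction}

Let $R_s$ be the stationary radius. Rescaling $x$ by $R_s$ multiplies $F$ by
$R_s^2$ and $\gamma$ by $R_s^{-3}$, and preserves (1.6) and (1.9). We therefore
assume that the stationary domain is the unit ball $\B$. Write $r=|x|$,
$\omega=x/r$, and let $c_s(r)$, $p_s(r)$, $\vec v_s=v(r)\omega$ be the stationary
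solution. Unless arguments are displayed, $f$, $g$, their partial derivatives and
the rates are evaluated at $(c_s(r),p_s(r))$ and regarded as functions of $r$.
Integrals without limits are over $(0,1)$. We have
\begin{equation}
\begin{gathered}
c_s''+\frac{n-1}{r}c_s'=F(c_s),\qquad vp_s'=f,\qquad(r^{n-1}v)'=r^{n-1}g,\\
c_s'(0)=0,\qquad c_s(1)=1,\qquad v(0)=v(1)=0,
\end{gathered}\tag{2.1}
\end{equation}
and, by \cite{CuiFri} (see also \cite[Lemma 3.1]{Cui08}),
\begin{equation}
\begin{gathered}
c_s\in C^\infty[0,1],\qquad p_s\in C[0,1]\cap C^\infty(0,1],\\
0<c_s,p_s\leq1,\qquad c_s',p_s'>0\ \mbox{ on }(0,1].
\end{gathered}\tag{2.2}
\end{equation}
By (1.5) and (1.6), $g_p=K_M>0$, $g_c>0$ and $f_c\geq|K_Q'(c_s)|p_s>0$. Put
\begin{equation}
A=g_pp_s',\qquad B=g_cc_s',\qquad a=\frac{f_cc_s'}{p_s'},\qquad
w=-\frac vr=-\int_0^1s^{n-1}g(rs)\,ds.\tag{2.3}
\end{equation}
The functions $A,B,a$ are positive on $(0,1]$, $A$ is integrable, and $B$ and
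$aA$ are bounded. Moreover
\begin{equation}
g'=A+B,\qquad g=-nw-rw',\qquad v'=g+(n-1)w.\tag{2.4}
\end{equation}
Thus $g$ is strictly increasing, $g(0)<0<g(1)=v'(1)$, and $w$ decreases strictly
to $w(1)=0$. In particular $v<0$ and $f<0$ on $(0,1)$. By differentiating
$vp_s'=f$, and by the identity $p_sf_p=f-K_P-K_Mp_s^2$, we obtain
\begin{equation}
vp_s''=(f_p+a-v')p_s',\qquad-f_p\geq K_Mp_s+K_P=g+K_D+K_P.\tag{2.5}
\end{equation}

Let $\sigma,\varphi,\psi,\eta$ denote the variations of $c,p,\varpi$ and of the
radius. The linearized system is (cf.\ \cite[Section 2]{Cui14})
\begin{gather}
\Delta\sigma=F'(c_s)\sigma,\qquad\sigma|_{r=1}=-c_s'(1)\eta,\tag{2.6}\\
\Delta\psi=-g_c\sigma-g_p\varphi,\qquad
\psi|_{r=1}=-\gamma\Big(\eta+\frac{\Delta_\omega\eta}{n-1}\Big),\tag{2.7}\\
\varphi_t+v\varphi_r=f_p\varphi+f_c\sigma+p_s'\psi_r,\qquad
\eta_t=g(1)\eta-\psi_r|_{r=1}.\tag{2.8}
\end{gather}
We regard it as a system for $(\varphi,\eta)$. Translations give the stationary
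solutions $\tau(\xi)=(-\xi\cdot\nabla p_s,\,\xi\cdot\omega)$,
$\xi\in\mathbb{R}^n$.

Fix $k\geq0$, and let $\lambda_k=k(n+k-2)$ and
$\Delta_k=\partial_r^2+\frac{n-1}{r}\partial_r-\lambda_kr^{-2}$. We use the same
letters for the coefficients of $\sigma,\varphi,\psi,\eta$ along a spherical
harmonic of degree $k$. Then $\sigma=-c_s'\zeta_k\eta$, where $c_s'\zeta_k$ is
the regular solution of $\Delta_ku=F'(c_s)u$ with $\zeta_k(1)=1$. Set
\begin{gather*}
N=n+2k-2\ \ (k\geq1),\qquad N=n\ \ (k=0),\qquad\theta=\frac kN,\\
\Lambda_k=\lambda_k-\lambda_1=(k-1)(n+k-1),\qquad
\Gamma=\frac{\gamma k\Lambda_k}{n-1},\\
G(r,s)=1-\theta+\theta(r/s)^N\ \ (r\leq s),\qquad b(r)=(1-\theta)(1-r^N),
\end{gather*}
and introduce the operators
\begin{equation}
\begin{aligned}
Lu&=-vu'+(g-kw-a)u+\int_r^1G(r,s)A(s)u(s)\,ds,\\
Eu&=au+\int_r^1G(r,s)B(s)u(s)\,ds.
\end{aligned}\tag{2.9}
\end{equation}
From (2.4) we get, for every real $j$,
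\begin{equation}
\int_r^1s^{j-1}g\,ds=r^jw+(j-n)\int_r^1s^{j-1}w\,ds.\tag{2.10}
\end{equation}
The integral term of $L+E$ contains $A+B=g'$. We integrate it by parts and use
(2.10). The local terms cancel because $\theta N=k$, and we find
\begin{equation}
\begin{aligned}
(L+E)r^j={}&g(1)(b+r^N)-(1-\theta)j(j-n)\int_r^1s^{j-1}w\,ds\\
&-\theta(j-N)(j-N-n)r^N\int_r^1s^{j-N-1}w\,ds.
\end{aligned}\tag{2.11}
\end{equation}
Similarly $g(1)-\int g'r^j=j(j-n)\int r^{j-1}w$ for $j>0$. Finally, put
\begin{equation}
\begin{gathered}
V(r)=\frac{N(N-n)}{1-r^N}\int_r^1s^{N-1}w\,ds,\qquad
\beta=V(0)=g(1)-\int g'r^N,\\
Z=r^{n+k-1}\zeta_k-r^N,\qquad W=\beta-V+\frac{EZ}{b},\qquad W_0=\int BZ.
\end{gathered}\tag{2.12}
\end{equation}

{\bf Lemma 2.1}\ \ {\em The function $\Psi=-r^{n+k-1}\varphi/p_s'-r^N\eta$ and
the coefficient $\eta$ satisfy}
\begin{gather}
\Psi_t=L\Psi+b\,[\eta_t+(\Gamma-\beta+W)\eta],\tag{2.13}\\
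\eta_t+(\Gamma-\beta+W_0)\eta=-\int A\Psi.\tag{2.14}
\end{gather}

{\em Proof}:\ \ Let $X=\Psi+r^N\eta$. By (2.7) we have $k\psi(1)=\Gamma\eta$ and
$r^{n+k-1}\Delta_k\psi=S$, where $S=AX+B(Z+r^N)\eta$. Hence
\[
(r^{n+k-1}\psi'-kr^{n+k-2}\psi)'=S,\qquad
(r^{1-k}\psi'+(n+k-2)r^{-k}\psi)'=r^{-N}S,
\]
the second identity being used only for $k\geq1$. Integration of the first over
$(0,1)$ gives $\psi'(1)=\Gamma\eta+\int S$. Since $\psi'(1)=g(1)\eta-\eta_t$,
this is (2.14). Next we integrate both identities over $(r,1)$ and add them with
weights $1-\theta$ and $\theta r^N$:
\[
r^{n+k-1}\psi'=(g(1)\eta-\eta_t)(b+r^N)-\Gamma\eta b-\int_r^1GS\,ds.
\]
By (2.4) and (2.5), the first equation in (2.8) becomes
\[
X_t+vX'+(a-g+kw)X=a(Z+r^N)\eta-r^{n+k-1}\psi'.
\]
These two formulas give (2.13), because $(L+E)r^N=g(1)(b+r^N)-bV$ by (2.11).
$\quad\Box$

\section{Some preliminary lemmas}

{\bf Lemma 3.1}\ \ {\em We have $0\leq Z\leq b$. If $k=1$ then $Z=0$, and
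otherwise $W_0>0$. Moreover,
$0\leq(1-\zeta_k)/\Lambda_k\leq(1-\zeta_j)/\Lambda_j$ for $2\leq j<k$.}
\medskip

{\em Proof}:\ \ Write $c_s'\zeta_k=c_s'(1)r^ku_k$. Then
$u_k''+(n+2k-1)u_k'/r=F'(c_s)u_k$ and $u_k(1)=1$, so $u_k$ and $u_k'$ are
positive on $(0,1]$. By the maximum principle, $u_k(r)$ is strictly increasing in
$k$ for $0<r<1$. Differentiating the equation for $c_s$ shows that $\zeta_1=1$.
Hence $\zeta_k=r^{k-1}u_k/u_1$.

For $k\neq1$ the function $e_k=c_s'(1-\zeta_k)/\Lambda_k$ satisfies
$(F'(c_s)-\Delta_k)e_k=c_s'/r^2$, $e_k(1)=0$ and $e_k(0)\geq0$. Thus $e_k\geq0$.
For $2\leq j<k$, the function $e_j-e_k$ vanishes at both endpoints and
$(F'(c_s)-\Delta_k)(e_j-e_k)=(\lambda_k-\lambda_j)e_j/r^2\geq0$. This proves the
last assertion.

For $k\geq2$ we now have $r^{k-1}<\zeta_k\leq1$ on $(0,1)$. By the inequality
between arithmetic and geometric means,
\[
0<Z\leq r^{n+k-1}-r^N\leq\frac{k-1}{N}(1-r^N)\leq b.
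\]
For $k=0$ we have $1\leq\zeta_0\leq1/r$, so $0<Z\leq r^{n-2}-r^n\leq b$.
$\quad\Box$
\medskip

{\bf Lemma 3.2}\ \ {\em Let $\nu=-Lb/b$. Then
\begin{equation}
a\leq\nu,\qquad0\leq\frac{EZ}{b}\leq\nu,\qquad
0\leq\beta-V\leq\min\{g(1),\,g+Nw\}.\tag{3.1}
\end{equation}
For $k=0,1$ we have $\beta=V=0$.}
\medskip

{\em Proof}:\ \ By (2.11) with $j=0$ and $j=N$,
\[
-(L+E)(1-r^N)=k(N+n)\int_r^1r^Ns^{-N-1}w\,ds
-(1-\theta)N(N-n)\int_r^1s^{N-1}w\,ds.
\]
For $k=0$ both coefficients vanish. For $k\geq1$ they equal $2k(n+k-1)$ and
$2(k-1)(n+k-2)$, so the first is the larger. The first integral is also the
larger. Indeed, $w$ is a positive superposition of characteristic functions of
intervals $[0,t]$, and $1-(r/t)^N\geq t^N-r^N$ for $r\leq t\leq1$. Hence
$\nu b\geq Eb$, and the first two assertions follow from Lemma 3.1.

The number $V(r)$ is the mean of the non-increasing function $(N-n)w$ over
$(r,1)$ with respect to $d(s^N)$. So $0\leq V\leq\beta\leq g(1)$. By (2.10),
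\[
\beta-V\leq N(N-n)\int_0^rs^{N-1}w\,ds
=N\int_0^rs^{N-1}g\,ds+Nr^Nw\leq r^N(g+Nw).
\]
The last expression is at most $g+Nw$, which is nonnegative by (2.4).
$\quad\Box$
\medskip

{\bf Lemma 3.3}\ \ {\em If $(1.9)$ holds, then $g\leq a$ on $(0,1)$.}
\medskip

{\em Proof}:\ \ The function $z=c_s'/(rc_s)$ satisfies
$rz'+nz+r^2z^2=F(c_s)/c_s$, and the right-hand side is non-increasing.
Differentiation gives $rz''+(n+1+2r^2z)z'\leq0$. With the integrating factor
$r^n\exp(2\int_0^rsz\,ds)$ we get $z'\leq0$. By (1.9), the function
\[
Q(r)=\frac{r^{n-1}K_B}{c_s'|K_Q'(c_s)|}
=\frac{r^{n-2}}{z}\cdot\frac{K_B}{c_s|K_Q'(c_s)|}
\]
is therefore non-decreasing. So is $g/K_B=p_s-(1-p_s)K_D/K_B$. It suffices to
consider a point $r$ with $g(r)>0$. At such a point,
\[
r^{n-1}|v|=\int_r^1s^{n-1}g\,ds\geq\frac{g}{K_B}\int_r^1s^{n-1}K_B\,ds
\geq\frac{gQ}{K_B}\int_r^1c_s'|K_Q'(c_s)|\,ds
=\frac{r^{n-1}gK_Q}{c_s'|K_Q'(c_s)|}.
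\]
Since $f<0$, (1.5) gives $|f|\leq K_Qp_s$. Hence
$a=|v|c_s'f_c/|f|\geq|v|c_s'|K_Q'(c_s)|/K_Q\geq g$. $\quad\Box$
\medskip

The derivative $p_s'$ may be unbounded at the origin. For the rest of the paper
we fix $q$ and $\alpha$ such that
\[
n<q<\infty,\qquad(1-n/q)\,w(0)<-f_p(0),\qquad0<\alpha<1-n/q.
\]

{\bf Lemma 3.4}\ \ {\em We have $p_s\in W^{1,q}(\B)$. There are $C>0$ and
$\mu_0\in(0,\frac12]$ such that the flow $\Phi_t$ of $\vec v_s$ satisfies, for
$x\in\B$ and $t\geq0$,}
\[
\exp\Big(\int_0^tf_p(\Phi_sx)\,ds\Big)(\det D\Phi_t)^{1/q}
\big(1+|(D\Phi_t)^{-1}|\big)\leq Ce^{-\mu_0t}.
\]

{\em Proof}:\ \ By (2.5), $rp_s''=(v'-f_p)p_s'/w-f_cc_s'/w$. At $r=0$ the
coefficient of $p_s'$ is $-1-f_p(0)/w(0)>-n/q$. Hence for some
$\delta\in(0,n/q)$ we have $(r^\delta p_s')'\geq-C$ near $0$. This gives
$p_s'=O(r^{-\delta})$ and the first assertion.

The matrix $D\Phi_t$ is symmetric. Its eigenvalues are $\exp\int_0^tv'$ and
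$\exp(-\int_0^tw)$, and its determinant is $\exp\int_0^tg$, where the integrals
are taken along the trajectory. The continuous functions $f_p+g/q$,
$f_p+g/q-v'$ and $f_p+g/q+w$ are negative at $r=0$ by the choice of $q$, and at
$r=1$ by (2.5). The time which a trajectory spends outside given neighborhoods of
$r=0$ and $r=1$ is uniformly bounded. The estimate follows. $\quad\Box$

\section{The adjoint equation and the numbers $\gamma_k$}

Put $d=kw-g-f_p+|v|\,\partial_r\log K_M$. This function is continuous on $[0,1]$,
and by (2.5)
\[
d\geq kw-g+K_Mp_s+K_P\geq d_*:=\min_{[0,1]}(K_D+K_P)>0.
\]
For $\lambda\geq0$ we consider the equation
\begin{equation}
|v|\chi'+(\lambda+d)\chi=I,\qquad
I(r)=1+\int_0^rG(s,r)A(s)\chi(s)\,ds.\tag{4.1}
\end{equation}

{\bf Lemma 4.1}\ \ {\em Equation $(4.1)$ has a unique bounded solution on
$(0,1)$. It depends continuously on $\lambda$ at each point, and
$0<\chi\leq\chi^*:=d_*^{-1}\exp(d_*^{-1}\int A)$. For $\lambda=0$,
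\begin{equation}
\chi\leq\frac{1}{(n+k)w}.\tag{4.2}
\end{equation}
If $u$ is locally absolutely continuous and $Au,\,ALu\in L^1(0,1)$, then}
\begin{equation}
\int A\chi\,(\lambda-L)u=\int Au.\tag{4.3}
\end{equation}

{\em Proof}:\ \ Since $1/v$ is not integrable at $0$, a bounded solution is
characterized by
\begin{equation}
\chi(r)=\int_0^r\frac{I(s)}{|v(s)|}
\exp\Big(-\int_s^r\frac{\lambda+d}{|v|}\Big)ds.\tag{4.4}
\end{equation}
This formula preserves positivity and gives
$|\chi(r)|\leq d_*^{-1}\sup_{(0,r)}|I|$. As $0<G\leq1$ and $A\in L^1$, the
successive approximations starting from $0$ increase and converge uniformly.
This proves the first assertions.

The function $\hat\chi=1/((n+k)w)$ is increasing, and
$|v|\hat\chi'=(g+nw)\hat\chi$ by (2.4). Since $\int_0^rA\leq K_Mp_s$, we get
\[
|v|\hat\chi'+d\hat\chi\geq1+K_Mp_s\hat\chi\geq1+\int_0^rGA\hat\chi\,ds.
\]
So $\hat\chi$ dominates all the successive approximations, which proves (4.2).

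By (2.5), $ALu=-(vAu)'-dAu+A\int_r^1GAu\,ds$. Since $\chi$ and $v\chi'$ are
bounded, $vAu\chi$ has an integrable derivative and hence has limits at $0$ and
$1$. These limits vanish, because $Au\chi$ is integrable and $1/v$ is not
integrable at either endpoint. Integration by parts and Fubini's theorem now give
(4.3). $\quad\Box$
\medskip

With this solution we define
\begin{gather*}
m=A\chi b,\qquad H=1+\int m,\qquad
\ell_{k,\lambda}(\varphi,\eta)=H\eta-\int A\chi\Psi,\\
D_k(\lambda)=(\lambda+\Gamma-\beta)H+W_0+\int mW.
\end{gather*}
The functional $\ell_{k,\lambda}$ is bounded on
$L^1(r^{n-1}dr)\times\mathbb{R}$, since $A/p_s'=K_M$. By (2.13), (2.14) and
(4.3),
\begin{equation}
\frac{d}{dt}\ell_{k,\lambda}=\lambda\ell_{k,\lambda}-D_k(\lambda)\eta.\tag{4.5}
\end{equation}
In the rest of this section and in Section 5, the symbols $\chi,I,m,H$ refer to
$\lambda=0$. Then $D_k(0)=H(\Gamma-\Gamma_k)$, where
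\begin{equation}
\Gamma_k=\beta-\overline W,\qquad\overline W=\frac1H\Big(W_0+\int mW\Big).
\tag{4.6}
\end{equation}
Lemmas 3.1 and 3.2 show that $\Gamma_0<0$ and $\Gamma_1=0$. For $k\geq2$ we set
\[
\gamma_k=\frac{(n-1)\Gamma_k}{k\Lambda_k}.
\]
By (4.5), a stationary solution of degree $k$ with $\eta\neq0$ can exist only for
$\gamma=\gamma_k$. So these are the numbers found in \cite{CuiZheng}.
\medskip

{\bf Lemma 4.2}\ \ {\em For $k\geq2$,}
\begin{equation}
\gamma_k=\frac{n-1}{kH}\int r^{n+k-1}\Big[\frac wrI
+\frac{1-\zeta_k}{\Lambda_k}(BI+aA\chi)\Big]dr>0.\tag{4.7}
\end{equation}

{\em Proof}:\ \ For bounded $u$, Fubini's theorem gives
$\int Bu+\int A\chi Eu=\int(BI+aA\chi)u$. Hence
\[
H\Gamma_k=\beta+\int mV-\int(BI+aA\chi)Z.
\]
Write $Z=Z_1-r^{n+k-1}(1-\zeta_k)$ with $Z_1=r^{n+k-1}-r^N$. By (4.3),
\[
\int(BI+aA\chi)Z_1=\int g'Z_1+\int A\chi(L+E)Z_1.
\]
By (2.11) and the formula following it,
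\[
\int g'Z_1=\beta-\Lambda_k\int r^{n+k-2}w,\qquad
(L+E)Z_1=bV-\Lambda_k\int_r^1G(r,s)s^{n+k-2}w\,ds.
\]
Thus $\int(BI+aA\chi)Z_1=\beta+\int mV-\Lambda_k\int r^{n+k-2}wI$, and (4.7)
follows. $\quad\Box$
\medskip

{\bf Lemma 4.3}\ \ {\em If $2\leq j<k$, then $\gamma_k<\gamma_j$.}
\medskip

{\em Proof}:\ \ For the mode $k$, put $P_k=r^kI$, $X_k=r^k\chi$ and
\[
Y_k=kr^{n+k-2}\Big[1+(1-\theta)\int_0^r\big(1-(s/r)^N\big)A\chi\,ds\Big].
\]
Then $Y_k(1)=kH$. Differentiation and (4.4) give
\begin{equation}
Y_k'=\lambda_kr^{n-3}P_k,\quad P_k'=r^{1-n}Y_k+AX_k,\quad
X_k(r)=\int_0^rM(s,r)s^{n-3}P_k(s)\,ds,\tag{4.8}
\end{equation}
where
\[
M(s,r)=\frac{s^{3-n}}{|v(s)|}\exp\Big(-\int_s^r\frac{d-kw}{|v|}\Big).
\]
The kernel $M$ does not depend on $k$. It is increasing in $s$, because
$\partial_s\log M=2/s+(g+d-kw)/|v|>0$.

Let $\varrho=P_k/P_j$, $\varsigma=Y_k/Y_j$ and $\epsilon=\lambda_j/\lambda_k$. We
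claim that
\begin{equation}
\epsilon\varsigma<\varrho<\varsigma\quad\mbox{on }(0,1).\tag{4.9}
\end{equation}
This holds near $0$, where $\varrho/\varsigma\to j/k\in(\epsilon,1)$. Suppose
that it first fails at $r\in(0,1)$. By (4.8), $\varsigma'$ has the sign of
$\varrho-\epsilon\varsigma$, so $\varsigma$ is increasing on $(0,r)$.

Assume first that $\varrho(r)=\varsigma(r)$. Then $P_k\leq\varsigma(r)P_j$ on
$(0,r)$, so $X_k\leq\varsigma X_j$ at $r$. Hence $P_k'\leq\varrho P_j'$ there,
and $\varrho'(r)\leq0<\varsigma'(r)$. This is impossible at a first contact from
below.

Assume next that $\varrho(r)=\epsilon\varsigma(r)$. For $s<r$ we have
$Y_k(r)-Y_k(s)\geq\varsigma(r)[Y_j(r)-Y_j(s)]$. As $M$ is positive and increasing
in $s$, it follows that
\[
\lambda_kX_k(r)=\int_0^rM\,dY_k\geq\varsigma(r)\int_0^rM\,dY_j
=\varsigma(r)\lambda_jX_j(r).
\]
Thus $X_k\geq\varrho X_j$ and $Y_k>\varrho Y_j$ at $r$. Hence
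$\varrho'(r)>0=\varsigma'(r)$, which is impossible at a first contact from above.

This proves (4.9). Consequently $\varrho<\varsigma(1)$, that is,
$P_k/Y_k(1)<P_j/Y_j(1)$ on $(0,1)$. By (4.8) the same inequality holds for the
functions $X$. The assertion now follows from (4.7) and Lemma 3.1. $\quad\Box$

\section{Eigenvalues of the mono-mode systems}

Let $e^{\lambda t}(\varphi,\eta)$ be a nontrivial solution of degree $k$ of
(2.6)--(2.8), with $\Real\lambda\geq0$ and $\varphi\in L^q(r^{n-1}dr)$. Put
$\mu=\lambda+\Gamma-\beta$ and $y=\Psi/b$. By Lemma 2.1,
\begin{equation}
(\lambda-L)(by)=(\mu+W)b\eta,\qquad(\mu+W_0)\eta=-\int Aby.\tag{5.1}
\end{equation}

{\bf Lemma 5.1}\ \ {\em The function $y$ is bounded, $\eta\neq0$, and}
\begin{equation}
\Real\lambda\int m|y|^2+\frac12\int m\Big(\frac1\chi+\nu\Big)|y|^2
\leq\Real\int m(\mu+W)\eta\,\bar y.\tag{5.2}
\end{equation}

{\em Proof}:\ \ Write the first equation in (5.1) as
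\[
v\Psi'+(\lambda+a-g+kw)\Psi=h,\qquad h=\int_r^1GA\Psi\,ds+(\mu+W)b\eta.
\]
Since $A\Psi\in L^1$, we have $|h|\leq C(1+a)$. Near $r=0$ the real part of the
coefficient of $\Psi$ is at least $a-g(0)/2$. Integrating in the direction of
decreasing $r$, we see that $\Psi$ is bounded there.

At $r=1$, (2.5) gives $a-g=-f_p>v'(1)$. So the nonzero solutions of the
homogeneous equation are not integrable near $1$, whereas $\Psi$ is. Hence $\Psi$
is given by variation of constants from $r=1$, and
$|\Psi(r)|\leq C\sup_{(r,1)}|h|$ near $1$. Thus $\Psi$ is bounded. It follows
that $h=O(1-r)$, and then $\Psi=O(1-r)$. So $y$ is bounded.

From $Lb=-\nu b$ we obtain the pointwise identity
\[
-2\Real\big(\bar yL(by)\big)=-L(b|y|^2)+\nu b|y|^2
+\int_r^1G(r,s)A(s)b(s)|y(s)-y(r)|^2ds.
\]
By (5.1) and the boundedness of $y$ and $aA$, it shows that $AL(b|y|^2)\in L^1$.
Multiply it by $A\chi$, integrate, drop the last term and apply (4.3) with
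$u=b|y|^2$. Together with (5.1), this gives (5.2). If $\eta=0$, then (5.2) forces
$y=0$, which was excluded. $\quad\Box$
\medskip

We normalize $\eta=1$. In the next inequality neither $\lambda$ nor $\gamma$
appears.
\medskip

{\bf Lemma 5.2}\ \ {\em Suppose that $\Gamma>\Gamma_k$, or that
$\Gamma=\Gamma_k$ and $\lambda\neq0$. Then $y\not\equiv0$ and}
\begin{equation}
W_0+\frac12\int m\Big(\frac1\chi+\nu\Big)|y|^2\leq\int mW(\Real y-1).\tag{5.3}
\end{equation}

{\em Proof}:\ \ Let $y_*=H^{-1}\int my$. Multiply the first equation in (5.1) by
$A\chi$ and integrate. By (4.3) and the second equation,
\[
\lambda y_*=\mu+\overline W=\lambda+\Gamma-\Gamma_k.
\]
Hence $\lambda\neq0$ and $\Real y_*=1+(\Gamma-\Gamma_k)\Real(1/\lambda)\geq1$. We
substitute $\mu=\lambda y_*-\overline W$ into the right-hand side of (5.2), which
becomes
\[
H|y_*|^2\Real\lambda-H\overline W\Real y_*+\int mW\Real y.
\]
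By the Cauchy--Schwarz inequality, $H|y_*|^2\leq\int m|y|^2$, so the terms with
$\Real\lambda$ can be dropped from (5.2). Since
$H\overline W=W_0+\int mW\geq0$ and $\Real y_*\geq1$, we obtain (5.3).
$\quad\Box$
\medskip

If (1.9) holds, we set $\gamma^*=\gamma_2$. Otherwise we set
\begin{equation}
\gamma^*=\max\Big\{\gamma_2,\ \frac{(n-1)g(1)}{2(n+1)}
\Big(1+2\chi^*\int A\Big)\Big\}.\tag{5.4}
\end{equation}

{\bf Lemma 5.3}\ \ {\em If $\gamma>\gamma^*$, then $k=1$, $\lambda=0$ and
$(\varphi,\eta)=(-p_s',1)$.}
\medskip

{\em Proof}:\ \ Let $k=1$. Then $W=W_0=0$ and $\Gamma=\Gamma_1=\beta=0$. If
$\lambda\neq0$, (5.3) gives $y=0$, contrary to Lemma 5.2. So $\lambda=0$, and
(5.2) gives $y=0$, that is, $\varphi=-p_s'$.

Now let $k\neq1$. Then $W_0>0$, and $\Gamma>\Gamma_k$ by Lemma 4.3 and
$\Gamma_0<0$. So (5.3) holds. Since $\Real y-1\leq|y|^2/4$, it is contradictory
whenever
\begin{equation}
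W\leq\frac2\chi+2\nu\quad\mbox{on }(0,1).\tag{5.5}
\end{equation}
For $k=0$ we have $W\leq\nu$ by Lemma 3.2. For $k\geq2$, under (1.9), Lemmas 3.2
and 3.3 and the bound (4.2) give
\[
W\leq Nw+g+\nu\leq2(n+k)w+a+\nu\leq\frac2\chi+2\nu.
\]
So (5.5) holds in both cases.

It remains to treat $k\geq2$ without (1.9). The part $EZ/b$ of $W$ is still
absorbed by the term containing $\nu$ in (5.3). This leaves
$\frac12\int Ab|y|^2\leq g(1)\chi^*\int Ab|y|$. Hence
$\int Ab|y|\leq2g(1)\chi^*\int A$ by the Cauchy--Schwarz inequality. The second
equation in (5.1) now yields
\[
\Gamma\leq\beta+\int Ab|y|\leq g(1)\Big(1+2\chi^*\int A\Big).
\]
Since $k\Lambda_k\geq2(n+1)$, this contradicts $\gamma>\gamma^*$. $\quad\Box$

\section{Decay estimates for the system (2.6)--(2.8)}

We write $h^s$ for the little H\"older spaces, that is, the closures of the
smooth functions in $C^s$, and $\|\cdot\|_s$ for their norms. Let
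\[
\X=L^q(\B)\times h^{3+\alpha}(\mathbb{S}^{n-1}).
\]
Let $\mathcal D$ be the Dirichlet--Neumann operator of $\B$, and put
$\mathcal A=1-\frac{\gamma}{n-1}\mathcal D\Delta_\omega$. This is an elliptic
operator of order three with spectrum in $[1,\infty)$. We use the following known
facts \cite{EscSim,DG,Lun}. For non-integer $s>0$, $-\mathcal A$ generates an
analytic semigroup on $h^s$ with domain $h^{3+s}$. For $\rho_0\in h^{3+s}$ and
$h\in C([0,T];h^s)$, the problem $\rho_t+\mathcal A\rho=h$, $\rho(0)=\rho_0$ has
a unique solution in $C([0,T];h^{3+s})\cap C^1([0,T];h^s)$, and
\begin{equation}
\|\rho(t)\|_{3+s}\leq C\Big(e^{-t/2}\|\rho_0\|_{3+s}+\sup_{[0,t]}\|h\|_s\Big)
\tag{6.1}
\end{equation}
with $C$ independent of $T$. If a lower-order term is added to $\mathcal A$, the
same holds with $C$ depending on $T$.

With $U=(\varphi,\eta)$, the system (2.6)--(2.8) reads
\[
\varphi_t+v\varphi_r-f_p\varphi=\mathcal KU,\qquad
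\eta_t+\mathcal A\eta=\mathcal BU,
\]
where $\mathcal KU=f_c\sigma+\nabla p_s\cdot\nabla\psi$. By elliptic regularity,
$\sigma$ and $\nabla\psi$ are bounded in $C^\alpha(\overline\B)$ by $C\|U\|_\X$.
Since $\nabla p_s\in L^q$, the operator $\mathcal K:\X\to L^q$ is compact.
Similarly $\mathcal B:\X\to C^{1-n/q}(\mathbb{S}^{n-1})$ is bounded.

The left-hand sides define a $C_0$-semigroup $S_0(t)$ on $\X$, which decays
exponentially by Lemma 3.4 and (6.1). For $\alpha\leq\alpha'<1-n/q$, the norm of
$e^{-t\mathcal A}\mathcal B:\X\to h^{3+\alpha'}$ is integrable at $t=0$. So
Duhamel's formula is a Volterra equation with an integrable kernel. It defines a
$C_0$-semigroup $S(t)$ on $\X$, whose generator we denote by $\mathcal L$. The
same formula and (6.1) show that forcing terms $h_1,h_2$ in the two equations
change the solution on $[0,T]$, in the norm of $\X$, by at most
\begin{equation}
C_T\sup_{[0,T]}\big(\|h_1\|_{L^q}+\|h_2\|_\alpha\big).\tag{6.2}
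\end{equation}

The operator $S(t)-S_0(t)$ is compact. Indeed, for $\|U(0)\|_\X\leq1$ the
integrand in its first component stays in a fixed compact subset of $L^q$, and
its second component is bounded in $h^{3+\alpha'}$ with $\alpha'>\alpha$. Thus
$S(t)$ is quasi-compact. By \cite[Theorem V.3.7]{EN}, the spectrum of
$\mathcal L$ in $\Real\lambda\geq0$ consists of finitely many eigenvalues of
finite algebraic multiplicity, and $S(t)$ decays exponentially on the
complementary spectral subspace.

Define $z:\X\to\mathbb{R}^n$ by letting $z_i(U)$ be the value of
$H^{-1}\ell_{1,0}$ on the coefficient of $\omega_i$ in $U$. Then
$z(\tau(\xi))=\xi$, since $\Psi=0$ for translations. Identity (4.5) is justified
by Lemma 4.1 for data in the domain of $\mathcal L$, and its integrated form
extends to $\X$ by density. As $D_1(0)=0$, we get $z(S(t)U)=z(U)$. Hence
$\Pi=\tau\circ z$ is a projection with $\Pi S(t)=S(t)\Pi=\Pi$.
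\medskip

{\bf Theorem 6.1}\ \ {\em $(1)$ If $\gamma>\gamma^*$, there are $C,\mu>0$ such
that
\[
\|S(t)U-\Pi U\|_\X\leq Ce^{-\mu t}\|U\|_\X\quad\mbox{for }U\in\X,\ t\geq0.
\]

$(2)$ If $0<\gamma<\gamma_2$, then $\mathcal L$ has a positive eigenvalue on the
subspace of functions which are even in $x$.

$(3)$ If $\gamma=\gamma_2$, some solution stays at a positive distance from
$\tau(\mathbb{R}^n)$ for all $t\geq0$.}
\medskip

{\em Proof}:\ \ (1) Project an eigenfunction onto spherical harmonics. By Lemma
5.3, the only eigenvalue with $\Real\lambda\geq0$ is $0$, and the kernel is
$\tau(\mathbb{R}^n)$. If $\mathcal LU=\tau(\xi)$, then $\xi=z(\mathcal LU)=0$. So
this eigenvalue is semisimple, and its spectral projection is $\Pi$.

(2) We have $D_2(0)<0$. The function $D_2$ is continuous on $[0,\infty)$, and
$D_2(\lambda)\geq\lambda+\Gamma-\beta>0$ for large $\lambda$. So it has a zero
$\lambda>0$. Apply $\ell_{2,\lambda}$ to the coefficient of a fixed harmonic of
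degree two. By (4.5) we obtain a nonzero bounded functional $\ell$ on the even
subspace with $\ell(S(t)U)=e^{\lambda t}\ell(U)$. Therefore $\lambda$ lies in the
spectrum of $\mathcal L$ on that subspace, and it is an eigenvalue by
quasi-compactness.

(3) Now $D_2(0)=0$. The functional built in the same way from $\ell_{2,0}$ is
nonzero, is conserved, and vanishes on $\tau(\mathbb{R}^n)$. $\quad\Box$

\section{Nonlinear stability and instability}

Take $e\in C^\infty[0,1]$ with $e=0$ for $r\leq1/2$ and $e=1$ near $r=1$. For
small $\rho(\omega)$, let $\Theta_\rho(x)=x+e(r)\rho(\omega)\omega$. We describe
a solution of (1.1)--(1.4) by a center $x_0(t)$ and a pair $u=(\phi,\rho)$:
\[
\Omega(t)=x_0(t)+\Theta_\rho(\B),\qquad
P=p_s+\phi=p\big(x_0(t)+\Theta_\rho(\cdot),t\big).
\]
The map $Ju=(\phi-ep_s'\rho,\rho)$ is an isomorphism of $\X$. We fix the frame of
reference by $x_0'=z(Ju)$, $x_0(0)=0$. Let $\mathcal C(\rho)$ and $\vec v(u)$ be
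the nutrient and the velocity determined by the elliptic problems in (1.1),
(1.3), (1.4), pulled back to $\B$. Then the free boundary problem becomes
\begin{equation}
P_t+\vec V(u)\cdot\nabla P=f(\mathcal C(\rho),P),\qquad\rho_t=\mathcal R(u),
\tag{7.1}
\end{equation}
where
\begin{align*}
\mathcal R(u)&=\big(\vec v(u)|_{r=1}-z(Ju)\big)\cdot
\Big(\omega-\frac{\nabla_\omega\rho}{1+\rho}\Big),\\
\vec V(u)&=(D\Theta_\rho)^{-1}\big(\vec v(u)-z(Ju)-e\mathcal R(u)\omega\big).
\end{align*}
The field $\vec V$ is tangent to $\partial\B$. We extend the rates smoothly
beyond $[0,1]$.

The coefficients of the pulled-back Laplacian and the curvature depend smoothly
on $\rho$, we have $F'>0$, and $g$ is affine in $P$. Hence the Schauder and $L^q$
theories \cite[Theorems 6.14, 8.34, 9.15]{GT} and the implicit function theorem
show that the following maps are smooth near $0$:
\begin{equation}
\begin{gathered}
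\mathcal C:h^{3+\alpha}\to C^2(\overline\B),\qquad
(\mathcal R,\vec V):\X\to h^\alpha\times C(\overline\B),\\
(\mathcal R,\vec V):h^\alpha(\overline\B)\times h^{4+\alpha}\to
h^{1+\alpha}\times C^{1+\alpha}(\overline\B).
\end{gathered}\tag{7.2}
\end{equation}
By the chain rule and (2.5), the linearization of (7.1) at $u=0$, written for
$U=Ju$, is $U_t=\mathcal LU-\Pi U$. Its solution operator is therefore
\[
\tilde S(t)=J^{-1}\big[S(t)(1-\Pi)+e^{-t}\Pi\big]J.
\]
In particular, $\mathcal R'(0)u+\mathcal A\rho$ is of first order in $\rho$. Its
norm in $h^{1+\alpha}$ is at most $C(\|\rho\|_{2+\alpha}+\|\phi\|_\alpha)$.

We shall measure decay in $\X$ and smallness in
\[
\Y=W^{1,q}(\B)\times h^{4+\alpha}(\mathbb{S}^{n-1}).
\]

{\bf Lemma 7.1}\ \ {\em There is a constant $C_0$ with the following property.
For each $T>0$ there are $\delta_T,C_T>0$ and a non-decreasing function
$\epsilon_T$ with $\epsilon_T(0+)=0$ such that, if $\|u_0\|_\Y\leq\delta_T$, then
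$(7.1)$ has a unique solution $u\in C([0,T];\Y)$ with $u(0)=u_0$. For
$0\leq t\leq T$ it satisfies}
\begin{gather}
\|u(t)\|_\X\leq C_T\|u_0\|_\X,\tag{7.3}\\
\|u(t)\|_\Y\leq C_0e^{-\mu_0t}\|u_0\|_\Y+\epsilon_T(\|u_0\|_\X),\tag{7.4}\\
\|u(t)-\tilde S(t)u_0\|_\X\leq C_T\|u_0\|_\X\sup_{[0,T]}\|u\|_\Y.\tag{7.5}
\end{gather}

{\em Proof}:\ \ We choose successively a small $\delta$, a large $K$ and a small
$\delta_T$, all depending on $T$. The symbol $o(1)$ denotes quantities which tend
to zero with $\|u_0\|_\X$, uniformly for $\|u_0\|_\Y\leq\delta_T$, $t\leq T$ and
$\phi$ in the set
\[
\mathcal M=\big\{\phi\in C([0,T];L^q):\ \phi(0)=\phi_0,\
\|\phi(t)\|_{W^{1,q}}\leq\delta,\
\|\phi(t)\|_{L^q}\leq e^{Kt}\|u_0\|_\X\big\}.
\]
This set is closed in $C([0,T];L^q)$. By interpolation it is contained in
$C([0,T];h^\alpha)$, and $\|\phi\|_\alpha=o(1)$ on it.

{\em Step 1}:\ \ Let $\phi\in\mathcal M$. By (7.2), (6.1) with $s=1+\alpha$ and
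the contraction principle, the second equation in (7.1) has a unique solution
$\rho$ with $\|\rho(t)\|_{4+\alpha}\leq C_T\delta$. For two such pairs, (6.1)
with $s=\alpha$ gives
\begin{equation}
\|(\rho_1-\rho_2)(t)\|_{3+\alpha}\leq
C_T\Big(\|(\rho_1-\rho_2)(0)\|_{3+\alpha}
+\sup_{[0,t]}\|\phi_1-\phi_2\|_{L^q}\Big).\tag{7.6}
\end{equation}
Comparison with the zero solution yields
$\|u(t)\|_\X\leq C_Te^{Kt}\|u_0\|_\X$. Interpolating between the two levels in
(7.2), we obtain
\[
\|\vec V-\vec v_s\|_{C^1}+\|\mathcal C-c_s\|_{C^1}=o(1).
\]
Moreover, $\|\rho_t+\mathcal A\rho\|_{1+\alpha}\leq
C\|\rho\|_{4+\alpha}^2+o(1)$. So (6.1) gives first
$\sup_{[0,T]}\|\rho\|_{4+\alpha}\leq C\|\rho_0\|_{4+\alpha}+o(1)$, and then, if
$\delta_T\leq e^{-T}$,
\begin{equation}
\|\rho(t)\|_{4+\alpha}\leq Ce^{-t/2}\|\rho_0\|_{4+\alpha}+o(1).\tag{7.7}
\end{equation}
Here $C$ does not depend on $T$.

{\em Step 2}:\ \ With these $\vec V$ and $\mathcal C$, solve the first equation
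in (7.1) along the flow $\tilde\Phi_t$ of $\vec V$. We have
$\|\tilde\Phi_t-\Phi_t\|_{C^1}=o(1)$. Hence the solution
$\tilde P=p_s+\tilde\phi$ exists on $[0,T]$, and
$\|\tilde\phi\|_{L^\infty}=o(1)$. Let
$\mathcal E_t=\exp\int_0^tf_p(\mathcal C,\tilde P)$, with the integral taken
along the flow. Then
\[
\nabla\tilde P\circ\tilde\Phi_t=\mathcal E_t(D\tilde\Phi_t)^{-\top}
\Big[\nabla\phi_0+\nabla p_s+\int_0^t\mathcal E_s^{-1}(D\tilde\Phi_s)^\top
\big(f_c(\mathcal C,\tilde P)\nabla\mathcal C\big)\circ\tilde\Phi_s\,ds\Big].
\]
By Lemma 3.4, the contribution of $\nabla\phi_0$ to $\nabla\tilde P$ has
$L^q$-norm at most $(Ce^{-\mu_0t}+o(1))\|\nabla\phi_0\|_{L^q}$. The remaining
contribution differs by $o(1)$ in $L^q$ from the same expression for the
stationary solution, which is $\nabla p_s$. This is because the coefficients
converge uniformly, and composition of a fixed $L^q$ function with
diffeomorphisms converging in $C^1$ is continuous in $L^q$. Thus
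$\tilde\phi\in C([0,T];W^{1,q})$ and
\begin{equation}
\|\tilde\phi(t)\|_{W^{1,q}}\leq Ce^{-\mu_0t}\|\phi_0\|_{W^{1,q}}+o(1),\tag{7.8}
\end{equation}
again with $C$ independent of $T$.

{\em Step 3}:\ \ The difference of two such solutions satisfies
\[
(\partial_t+\vec V_1\cdot\nabla)(\tilde P_1-\tilde P_2)
=f(\mathcal C_1,\tilde P_1)-f(\mathcal C_2,\tilde P_2)
-(\vec V_1-\vec V_2)\cdot\nabla\tilde P_2.
\]
Since $\nabla\tilde P_2$ is bounded in $L^q$, (7.2) gives
\[
\|(\tilde\phi_1-\tilde\phi_2)(t)\|_{L^q}\leq
e^{Ct}\|(\tilde\phi_1-\tilde\phi_2)(0)\|_{L^q}
+C_T\int_0^t\|u_1-u_2\|_\X\,ds,
\]
with constants independent of $K$. This also applies to $u_2=0$. By (7.6) and
(7.8), for large $K$ and small $\delta_T$ the map $\phi\mapsto\tilde\phi$ sends
$\mathcal M$ into itself. It is a contraction for the norm
$\sup_te^{-Kt}\|\phi(t)\|_{L^q}$. Its fixed point solves (7.1) and satisfies
(7.3), and (7.4) follows from (7.7) and (7.8). The same difference estimates and
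a continuity argument give uniqueness.

{\em Step 4}:\ \ The solution satisfies the linearized equations with forcing
terms. In the equation for $\rho$, the forcing is $O(\|u\|_\X^2)$ in $h^\alpha$.
In the equation for $\phi$, it is
\[
-(\vec V-\vec v_s)\cdot\nabla\phi
-\big(\vec V-\vec v_s-\vec V'(0)u\big)\cdot\nabla p_s
+O\big(\phi^2+\|\rho\|_{3+\alpha}^2\big),
\]
which is $O(\|u\|_\X\|u\|_\Y)$ in $L^q$. The bound (6.2) is not affected by the
isomorphism $J$ or by the bounded perturbation $-\Pi$. Together with (7.3), it
yields (7.5). $\quad\Box$
\medskip

{\bf Theorem 7.2}\ \ {\em $(1)$ Let $\gamma>\gamma^*$. There are $C,\mu>0$ such
that, for all sufficiently small $u_0\in\Y$, the solution is global and, for some
$x_\infty\in\mathbb{R}^n$,
\[
\|u(t)\|_\X+|x_0(t)-x_\infty|\leq Ce^{-\mu t}\|u_0\|_\X\quad\mbox{for }t\geq0.
\]
Moreover, $\|u(t)\|_\Y\to0$ as $t\to\infty$, and $\sup_t\|u(t)\|_\Y\to0$ as
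$\|u_0\|_\Y\to0$.

$(2)$ Let $0<\gamma<\gamma_2$. There are $\delta>0$ and even initial data,
arbitrarily small in $\Y$, whose solutions remain even, have $x_0(t)\equiv0$, and
satisfy $\|u(t)\|_\X>\delta$ at some time.}
\medskip

{\em Proof}:\ \ (1) By Theorem 6.1, $\tilde S(t)$ decays exponentially. Choose
$T$ with $\|\tilde S(T)\|\leq1/4$ and $C_0e^{-\mu_0T}\leq1/2$. By (7.4), we can
choose $\delta'\leq\delta_T$ so small that the right-hand side of (7.5) is at
most $\|u_0\|_\X/4$ whenever $\|u_0\|_\Y\leq\delta'$. Then choose $\delta>0$ with
$\epsilon_T(\delta)\leq\delta'/2$. The map $u_0\mapsto u(T)$ sends the set
\[
\mathcal N=\{u:\ \|u\|_\Y\leq\delta',\ \|u\|_\X\leq\delta\}
\]
into itself, and it reduces the $\X$-norm by at least one half. Iteration and
(7.3) give global existence and exponential decay in $\X$. Hence $x_0'=z(Ju)$
decays exponentially too. The assertions about the $\Y$-norm follow by iterating
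(7.4), since $\delta'$ can be taken arbitrarily small.

(2) Evenness is preserved by uniqueness, and $z\circ J$ vanishes on even
functions. We work in the even subspace of $\X$. Let $\Pi_+$ be the spectral
projection of $\tilde S$ for the eigenvalues with positive real part, and let
$\Pi_-=1-\Pi_+$. By Theorem 6.1 and quasi-compactness, $\Pi_+$ is nonzero and of
finite rank, and $\tilde S(t)\Pi_-$ grows at most polynomially. So there are $T$
and $\Lambda\geq1$ with $C_0e^{-\mu_0T}\leq1/2$ and
\[
\|\tilde S(T)\Pi_+u\|_\X\geq4\Lambda\|\Pi_+u\|_\X,\qquad
\|\tilde S(T)\Pi_-u\|_\X\leq\Lambda\|\Pi_-u\|_\X.
\]
Define $\mathcal N$ as before, with $\delta'$ so small that the right-hand side
of (7.5) is at most $\|u_0\|_\X/(2\|\Pi_+\|+2\|\Pi_-\|)$. Suppose that
$u_0\in\mathcal N$ lies in the cone $\|\Pi_-u\|_\X\leq\|\Pi_+u\|_\X$. Then
\[
\|\Pi_+u(T)\|_\X\geq3\Lambda\|\Pi_+u_0\|_\X,\qquad
\|\Pi_-u(T)\|_\X\leq2\Lambda\|\Pi_+u_0\|_\X,\qquad\|u(T)\|_\Y\leq\delta'.
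\]
Thus a nonzero orbit stays in the cone and grows geometrically until its
$\X$-norm exceeds $\delta$. By density, the cone contains nonzero even elements
of $\Y$, and these can be scaled to be arbitrarily small. $\quad\Box$
\medskip

An even state which is close to the stationary solution centered at $\xi$ is
equally close to the one centered at $-\xi$, so $\xi$ must be small. Hence the
instability in (2) cannot be removed by a translation. Theorems 1.1 and 1.2 now
follow from Lemmas 4.2 and 4.3 and Theorems 6.1 and 7.2, because
$\gamma^*=\gamma_2$ under (1.9).

\end{document}
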